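# The ring J and Hecke algebras at q = ∞

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $(W,S)$ be a Coxeter system with $S$ finite and let $L$ be a weight function with positive integer values on $S$. Let $\mathcal H$ be the corresponding Hecke algebra over $\mathbf Z[v,v^{-1}]$, with standard basis $(T_w)$ and canonical trace $\tau$. Such algebras occur, with $v^2=q$, as algebras of intertwining operators. In [L25] some of those with unequal parameters are realized by parabolic character sheaves. That work belongs to a programme [L03, §27] for understanding the Kazhdan–Lusztig basis $(c_w)$, from which the cells, the function $\mathbf a$ and the ring $J$ are defined.

In this paper we show that the cells, $\mathbf a$ and $J$ can be recovered from the operators $T_w$ alone by letting $q$ tend to infinity. Conversely, they govern the singular values of every element of $\mathcal H$ for large $q$. The group $W$ is arbitrary.

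**0.2.** For $h\in\mathcal H$ let $\deg h$ be the largest degree in $v$ of a coefficient of $h$ in the basis $(T_w)$. We set
$$\delta(h)=\max_{y\in W}\deg(hT_y),\qquad \mathcal O=\{h\in\mathcal H;\ \delta(h)\le0\},\qquad \mathfrak B=\mathcal O/v^{-1}\mathcal O .$$
Thus $\mathcal O$ consists of the elements whose operator norm on $\ell^2(W)$ stays bounded as $v\to\infty$, and $\mathfrak B$ is the ring of their limits. Let $\mathfrak B^a$ be the image in $\mathfrak B$ of $\{h\in\mathcal O;\ \deg h\le-a\}$. Under the hypothesis in 0.3 we prove the following.

(a) $\mathbf a(z)=\min\{\delta(h);\ \deg(h-T_z)<0\}$ for any $z\in W$.

(b) There is a canonical ring isomorphism $\bigoplus_a\mathfrak B^a/\mathfrak B^{a+1}\cong J$. The ring $\mathfrak B$ itself is isomorphic to $J$ if and only if $W$ has finitely many left cells.

(c) Let $0\ne h\in\mathcal H$ and $0<p<\infty$. Let $d_a$ be the degree, and $\sigma_a$ the leading coefficient, of the action of $h$ on the cells with $\mathbf a$-value $a$. Let $m=\max_a(pd_a-2a)$. Then, as $v\to\infty$,
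$$\tau(|h|^p)\sim v^m\sum_{a;\ pd_a-2a=m}|\sigma_a|_p^p .$$
Each $\sigma_a$ in the sum is an element of $J$, and $|\ |_p$ is the $L^p$-norm for the canonical trace of $J$.

(d) The function $\mathbf a$ is an entropy:
$$\mathbf a(z)=\lim_{q\to\infty}\frac{\tau\big(T_{z^{-1}}T_z\log(T_{z^{-1}}T_z)\big)}{\log q}.$$

(e) Among the elements with $\mathbf a$-value at most $a$, each right cell with $\mathbf a$-value $a$ is cut out by finitely many walls.

See 2.4–2.6, 3.6 and 3.7.

**0.3.** The hypothesis is that Lusztig's properties P1–P15 [L03, 14.2] hold for $(W,L)$. When $L$ is the length function they hold for every $W$, by [L03, §15], [EW] and [CH]. Hence (a)–(e) are unconditional for all Coxeter groups with equal parameters. They are also unconditional in the cases with unequal parameters treated in [L03, §16], [Xi], [GX], [GP].

For general $L$, P1–P15 are conjectures, and we do not prove them. We do prove a converse, valid for all $(W,L)$: the estimate for the singular values of $c_z$ on which (c) rests implies P1 and P4 (Theorem 4.2).

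**0.4.** For finite $W$, Geck [Ge] constructed $J$ from leading matrix coefficients of the $T_w$, without using the basis $(c_w)$. In that case (c) and (d) can be read off from the Schur elements. For affine $W$, Lusztig [L87] showed that suitable completions of $\mathcal H$ and of $J[v,v^{-1}]$ are isomorphic. The relation of $J$ to the Plancherel formula in that case is developed in [BK], [GP], [CGLP], and the polyhedral shape of cells is due to Du [Du].

For general $W$ there is no explicit Plancherel formula, and there can be infinitely many left cells [Be]. The new ingredient which replaces both is the lifting statement 2.3. The description of Hecke operators in 1.2 is used in the theory of Hecke $C^*$-algebras; see [Kl].

**0.5. Notation.** We set $\mathcal A=\mathbf Z[v,v^{-1}]$ and $\deg0=-\infty$. For $f\in\mathcal A$ we write $[v^k]f$ for the coefficient of $v^k$ in $f$. The letter $a$ denotes an integer $\ge0$.

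## 1. Recollection on the ring J

**1.1.** We have $T_sT_y=T_{sy}$ if $sy>y$, and $T_sT_y=T_{sy}+(v^{L(s)}-v^{-L(s)})T_y$ if $sy<y$. Let $*$ be the $\mathcal A$-linear antiautomorphism $T_w\mapsto T_{w^{-1}}$. The trace $\tau$ is given by $\tau(T_w)=\delta_{w,1}$, and $\tau(T_x^*T_y)=\delta_{x,y}$.

The matrices of left multiplication by $h$ and by $h^*$ are transposes of each other. Hence
$$\delta(h^*)=\delta(h),\qquad \delta(hh')\le\delta(h)+\delta(h'),\qquad \deg(hh')\le\delta(h)+\deg h' .$$
By [CH] there is an integer $N$ such that $\deg(T_xT_y)\le N$ for all $x,y$. (The optimal $N$ is determined in [HX].) Thus

(a) $\deg h\le\delta(h)\le\deg h+N$.

**1.2.** We call a function on $W$ *piecewise constant* if there is a finite set $R$ of reflections such that its value at $y$ depends only on $\{r\in R;\ ry<y\}$. We show:

(a) For $h\in\mathcal H$ there are a finite set $F\subset W$ and piecewise constant functions $k_u:W\to\mathcal A$ $(u\in F)$ such that $hT_y=\sum_{u\in F}k_u(y)T_{uy}$ for all $y\in W$.

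This is clear for $h=T_s$. The property is preserved by linear combinations. It is preserved by products, since $y\mapsto k(uy)$ is piecewise constant whenever $k$ is. Indeed, for fixed $r$ and $u$, whether $ruy<uy$ is determined by whether $(u^{-1}ru)y<y$. This proves (a).

**1.3.** Let $(c_z)$ be the Kazhdan–Lusztig basis, as in [L03, §5]. We have $c_z^*=c_{z^{-1}}$ and $\deg(c_z-T_z)<0$. In particular $\deg\sum\alpha_zc_z=\max\deg\alpha_z$.

We write $c_xc_y=\sum_zh_{x,y,z}c_z$ and $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. Then $0\le\mathbf a(z)=\mathbf a(z^{-1})\le N$ and $\mathbf a(1)=0$. Let $\mathcal H^{a}$ be the $\mathcal A$-span of the $c_z$ with $\mathbf a(z)\ge a$. Two of Lusztig's properties can be stated as follows.

P1. $\deg\tau(c_z)\le-\mathbf a(z)$ for all $z$.

P4. Each $\mathcal H^a$ is a two-sided ideal of $\mathcal H$.

*From now until the end of §3 we assume P1–P15.*

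Let $J$ be the free abelian group with basis $(t_z)_{z\in W}$, with the product
$$t_xt_y=\sum_z\big([v^{\mathbf a(z)}]h_{x,y,z}\big)t_z .$$
Let $J_a$ be the span of the $t_z$ with $\mathbf a(z)=a$. We set $n_z=[v^{-\mathbf a(z)}]\tau(c_z)$ and $\mathcal D=\{z;\ n_z\neq0\}$. We define $\tau_J:J\to\mathbf Z$ by $\tau_J(t_z)=n_z$. Besides P1 and P4 we use only the following facts [L03, §13, §14, 18.3].

(a) $J$ is an associative ring, it is the direct sum of the two-sided ideals $J_a$, and $t_z\mapsto t_z^*=t_{z^{-1}}$ is an antiautomorphism.

(b) Each left cell contains exactly one $d\in\mathcal D$. We have $d^2=1$ and $n_d=\pm1$. Moreover $t_xt_d=n_dt_x$ if $x$ is in the left cell of $d$, and $t_xt_d=0$ otherwise.

**1.4.** Let $h=\sum_x\alpha_xc_x$ and let $z\in W$ with $\alpha_z\ne0$. We show:

(a) If $\deg\alpha_x\le\deg\alpha_z$ for all $x$ with $\mathbf a(x)\le\mathbf a(z)$, then $\delta(h)\ge\deg\alpha_z+\mathbf a(z)$.

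Let $d\in\mathcal D$ be in the left cell of $z$ and let $k=\deg\alpha_z$. The coefficient of $c_z$ in $hc_d$ is $\sum_x\alpha_xh_{x,d,z}$. By P4, only the $x$ with $\mathbf a(x)\le\mathbf a(z)$ contribute. Hence the coefficient of $v^{k+\mathbf a(z)}$ in this sum equals the coefficient of $t_z$ in $\sum_x([v^k]\alpha_x)t_xt_d$. By 1.3(b) this is $n_d[v^k]\alpha_z\ne0$. Since $\deg c_d=0$, (a) follows.

## 2. The limit ring

**2.1.** By 1.1, $\mathcal O$ is a $*$-stable $\mathbf Z[v^{-1}]$-subalgebra of $\mathcal H$, and
$$\mathfrak B=\mathfrak B^0\supset\mathfrak B^1\supset\dots\supset\mathfrak B^{N+1}=0$$
are two-sided ideals. We write $\bar g$ for the image of $g\in\mathcal O$ in $\mathfrak B$.

Let $V=\{h;\ \deg h\le0\}/\{h;\ \deg h<0\}$. We give $V$ the inner product $(\ ,\ )$ for which the images of the $T_w$ are orthonormal. By the definition of $\delta$, left multiplication gives a faithful action of $\mathfrak B$ on $V$. The adjoint of $b\in\mathfrak B$ is $b^*$. We show:

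(a) If $b,b'\in\mathfrak B$ and $(b^*b)^nb'=0$ for some $n\ge1$, then $bb'=0$.

Let $k=b^*b$ and $\xi\in b'V$. If $k^j\xi=0$ with $j\ge2$, then $(k^{j-1}\xi,k^{j-1}\xi)=(k^j\xi,k^{j-2}\xi)=0$. Hence $k\xi=0$, and $(b\xi,b\xi)=(k\xi,\xi)=0$. This proves (a).

**2.2.** A *lift* of $c_z$ is an element $b_z\in c_z+\mathcal H^{\mathbf a(z)+1}$ such that $\delta(b_z)=\mathbf a(z)$. For example, in type $A_2$ with $S=\{s,t\}$ and $L(s)=L(t)=1$, we have $\mathbf a(st)=1$ and $\delta(c_{st})=2$, while $c_{st}-v^{-1}c_{sts}$ is a lift of $c_{st}$.

In this subsection we fix $a$ and assume that a lift $b_z$ is given for each $z$ with $\mathbf a(z)\ge a$. These elements form an $\mathcal A$-basis of $\mathcal H^a$, since the filtration $(\mathcal H^{a'})$ is finite. We show:

(a) If $h=\sum_{\mathbf a(z)\ge a}\alpha_zb_z$, then $\delta(h)=\max_z(\deg\alpha_z+\mathbf a(z))$.

We can assume that $h\neq0$. Let $\lambda$ be the maximum. Clearly $\delta(h)\le\lambda$. Choose $z$ attaining the maximum with $\mathbf a(z)$ minimal, and let $h_1=\sum_{\mathbf a(x)<\mathbf a(z)}\alpha_xb_x$. Then $\delta(h_1)<\lambda$. We have $h-h_1\in\mathcal H^{\mathbf a(z)}$, and for $\mathbf a(x)=\mathbf a(z)$ the coefficient of $c_x$ in $h-h_1$ is $\alpha_x$. By 1.4(a), $\delta(h-h_1)\ge\lambda$. This proves (a).

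We set $\beta_z=v^{-\mathbf a(z)}b_z$ and $\mathcal O^a=\mathcal O\cap\mathcal H^a$. By (a), the $\beta_z$ with $\mathbf a(z)\ge a$ form a $\mathbf Z[v^{-1}]$-basis of $\mathcal O^a$. Since $\mathcal O^a\cap v^{-1}\mathcal O=v^{-1}\mathcal O^a$, the image $\bar{\mathcal O}^a$ of $\mathcal O^a$ in $\mathfrak B$ is a two-sided ideal with $\mathbf Z$-basis $(\bar\beta_z)_{\mathbf a(z)\ge a}$. If $\mathbf a(x)=\mathbf a(y)=a$, then
$$\beta_x\beta_y\equiv\sum_{\mathbf a(z)=a}v^{-a}h_{x,y,z}\beta_z\pmod{\mathcal O^{a+1}} .$$
Hence

(b) $\bar\beta_z\mapsto t_z$ is a ring isomorphism $\bar{\mathcal O}^a/\bar{\mathcal O}^{a+1}\to J_a$, compatible with $*$.

We show:

(c) For any $i\in\bar{\mathcal O}^a$ there exists $e\in\bar{\mathcal O}^a$ such that $i(1-e)=0$.

We use descending induction on $a$; for $a>N$ there is nothing to prove. By 1.3(b), any element of $J_a$ is fixed by right multiplication by a finite sum of elements $n_dt_d\in J_a$. So by (b) there is $e_1\in\bar{\mathcal O}^a$ with $i(1-e_1)\in\bar{\mathcal O}^{a+1}$. By the induction hypothesis, $i(1-e_1)(1-e_2)=0$ for some $e_2\in\bar{\mathcal O}^{a+1}$. We take $e=e_1+e_2-e_1e_2$.

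**Proposition 2.3.** *Every $c_z$ has a lift.*

We use descending induction on $a=\mathbf a(z)$. Thus 2.2 applies with $a$ replaced by $a+1$. By 1.4(a), any $h\in c_z+\mathcal H^{a+1}$ satisfies $\delta(h)\ge a$. Choose such an $h$ with $\lambda=\delta(h)$ minimal, and assume that $\lambda>a$. Let $g=v^{-\lambda}h\in\mathcal O$.

The structure constants of $\mathcal H/\mathcal H^{a+1}$ in the basis $(c_u)_{\mathbf a(u)\le a}$ have degree at most $a$. Hence for $n\ge1$ we can write
$$(g^*g)^n=r+i,\qquad i\in\mathcal H^{a+1},\qquad \deg r\le-2n\lambda+(2n-1)a\le-2n .$$
We take $2n>N$. Then $r\in v^{-1}\mathcal O$ by 1.1(a). It follows that $i\in\mathcal O^{a+1}$ and $(\bar g^*\bar g)^n=\bar i$.

By 2.2(c) there is $e\in\bar{\mathcal O}^{a+1}$ with $(\bar g^*\bar g)^n(1-e)=0$. By 2.1(a) we get $\bar g=\bar ge\in\bar{\mathcal O}^{a+1}$. So there is $g'\in\mathcal O^{a+1}$ with $\delta(g-g')<0$. Then $h-v^\lambda g'\in c_z+\mathcal H^{a+1}$ and $\delta(h-v^\lambda g')<\lambda$. This contradicts the choice of $h$. The proposition is proved.

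We now fix a lift $b_z$ for each $z\in W$.

**Theorem 2.4.** (a) *For any $z\in W$ we have $\mathbf a(z)=\min\{\delta(h);\ \deg(h-T_z)<0\}$.*

(b) *We have $\mathfrak B^a=\bar{\mathcal O}^a$. There is a ring isomorphism $\mathfrak B^a/\mathfrak B^{a+1}\to J_a$ which, for $g=\sum_zg_zT_z\in\mathcal O$ with $\deg g\le-a$, takes the class of $g$ to $\sum_{\mathbf a(z)=a}([v^{-a}]g_z)t_z$.*

We first show:

(c) $\deg(b_z-c_z)<0$.

Otherwise $\deg b_z$, which is $\ge0$, is the degree of the coefficient of some $c_u$ with $\mathbf a(u)>\mathbf a(z)$. Then 1.4(a) gives $\delta(b_z)\ge\mathbf a(u)$, a contradiction.

By (c), the minimum in (a) is at most $\delta(b_z)=\mathbf a(z)$. By 1.4(a), it is at least $\mathbf a(z)$.

Now let $g=\sum\alpha_z\beta_z\in\mathcal O$, with $\alpha_z\in\mathbf Z[v^{-1}]$. By (c) we have $\deg g=\max(\deg\alpha_z-\mathbf a(z))$. So the elements of $\mathcal O^a$ have degree at most $-a$. Conversely, if $\deg g\le-a$, then $\deg\alpha_z<0$ whenever $\mathbf a(z)<a$, so that $\bar g\in\bar{\mathcal O}^a$. In this case $[v^{-a}]g_z=[v^0]\alpha_z$ whenever $\mathbf a(z)=a$. Hence (b) follows from 2.2(b).

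**2.5.** We identify $V$ with $J$ by sending the image of $T_w$ to $t_w$. For $g\in\mathcal O^a$, the image of $v^ag$ in $V$ lies in $J_a$ and equals the image of $g$ under 2.2(b). Therefore:

(a) The action of $\mathfrak B$ on $V=J$ preserves each $J_a$. On $J_a$ it is the action by left multiplication on $\mathfrak B^a/\mathfrak B^{a+1}$.

In particular, $\bar\beta_x$ acts as left multiplication by $t_x$ on $J_a$ for every $a\le\mathbf a(x)$. We show:

(b) $\mathfrak B\cong J$ as rings if and only if $W$ has finitely many left cells.

If $\mathcal D$ is infinite, then $J$ has no unit element by 1.3(b), whereas $\mathfrak B$ has one. Assume that $\mathcal D$ is finite, so that $J$ has the unit element $\sum_dn_dt_d$. By (a), the faithful action of $\mathfrak B$ on $J$ commutes with right multiplications. It thus defines an injective homomorphism $\mathfrak B\to J$. The image of $\bar\beta_x$ lies in $t_x+\sum_{a>\mathbf a(x)}J_a$, so this homomorphism is surjective.

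**Theorem 2.6.** (a) *Let $x\in W$. There are a finite set $F\subset W$ and piecewise constant functions $\kappa_u:W\to\mathbf Z$ $(u\in F)$ such that*
$$t_xt_y=\sum_{u\in F}\kappa_u(y)\,t_{uy}\qquad\text{for all }y\text{ with }\mathbf a(y)\le\mathbf a(x).$$

(b) *Let $\Gamma$ be a right cell with $\mathbf a$-value $a$. There is a subset $P$ of $W$, with piecewise constant characteristic function, such that $\Gamma=\{y\in P;\ \mathbf a(y)\le a\}$.*

For (a), apply 1.2(a) to $h=\beta_x$, take $\kappa_u=[v^0]k_u$ and use 2.5(a). For (b), apply (a) to the element $x$ of $\mathcal D\cap\Gamma$ and take $P=\{y;\ \kappa_1(y)\ne0\}$. This has the required property by 1.3(a),(b).

## 3. Singular numbers

**3.1.** We now let $v$ be a real number $\ge2$. All limits and $O$-estimates refer to $v\to\infty$. This subsection does not use P1–P15.

The algebra $\mathcal H$ acts by left multiplication on the Hilbert space with orthonormal basis $(T_w)$. By 1.2(a), each $h\in\mathcal H$ acts as a finite sum of products of a permutation operator and a diagonal operator with finitely many distinct entries. Hence its operator norm satisfies

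(a) $\|h\|_\infty=O(v^{\delta(h)})$.

For the same reason, any $g\in\mathcal O$ converges in operator norm to $\bar g$, which is a bounded operator.

Let $\mathcal M_v$ be the von Neumann algebra generated by $\mathcal H$. The trace $\tau$ extends to a faithful normal tracial state on $\mathcal M_v$ (see [Dy]). For $x\in\mathcal M_v$ and $p,t>0$ we set
$$|x|=(x^*x)^{1/2},\qquad \|x\|_p^p=\tau(|x|^p),\qquad \mu_t(x)=\inf\{s\ge0;\ \tau(1_{(s,\infty)}(|x|))\le t\}.$$
For $h\in\mathcal H$ we have $\|h\|_2=O(v^{\deg h})$. We use the following standard facts [FK, §2].

(b) $\mu_{t+t'}(x+y)\le\mu_t(x)+\mu_{t'}(y)$ and $\mu_{t+t'}(xy)\le\mu_t(x)\mu_{t'}(y)$. These also hold when $t$ or $t'$ is $0$, with $\mu_0=\|\ \|_\infty$. Moreover $\mu_t(x^*)=\mu_t(x)$ and $\mu_t(|x|^n)=\mu_t(x)^n$.

(c) $\|x\|_p^p=\int_0^\infty\mu_t(x)^p\,dt$. In particular $\mu_t(x)\le t^{-1/2}\|x\|_2$. Also $\mu_t(x)=0$ for $t\ge1$.

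(d) The spectral projection $f=1_{(\mu_t(x),\infty)}(|x|)$ satisfies $\tau(f)\le t$ and $\|x(1-f)\|_\infty\le\mu_t(x)$.

**3.2.** Let $\sigma\in J_a$. By 2.5(a) and 3.1, left multiplication by $\sigma$ is a bounded operator on the Hilbert space with orthonormal basis $(t_z)_{\mathbf a(z)=a}$. Its adjoint is left multiplication by $\sigma^*$.

Choose a finite sum $\epsilon=\sum n_dt_d\in J_a$, over distinct $d\in\mathcal D$, such that $\sigma\epsilon=\sigma$. Let $\nu_\sigma$ be the restriction to $(0,\infty)$ of the spectral measure of $|\sigma|$ at the vector $\epsilon$. It is a finite measure with bounded support. By 1.3(b),

(a) $\int s^{2k}\,d\nu_\sigma(s)=((\sigma^*\sigma)^k,\epsilon)=\tau_J((\sigma^*\sigma)^k)$ for $k\ge1$.

Hence $\nu_\sigma$ does not depend on $\epsilon$. It is nonzero if $\sigma\ne0$, since $\int s^2d\nu_\sigma=(\sigma,\sigma)$. We set
$$\mu_t(\sigma)=\inf\{s\ge0;\ \nu_\sigma((s,\infty))\le t\},\qquad |\sigma|_p^p=\int s^p\,d\nu_\sigma(s)=\int_0^\infty\mu_t(\sigma)^p\,dt .$$

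**3.3.** Let $g\in\mathcal O^a$. We show:

(a) For any integer $k\ge1$ there is a constant $C$ such that $\mu_t(g)\le C(1+v^{2a}t)^{-k}$ for all $t>0$ and $v\ge2$.

By 2.2(c) we have $\mathcal O^a=(\mathcal O^a)^2+v^{-1}\mathcal O^a$. Iterating, we obtain
$$\mathcal O^a=(\mathcal O^a)^{2k}+v^{-2ak}\mathcal O^a .$$
Any $g'\in\mathcal O^a$ has $\|g'\|_2=O(v^{-a})$, hence $\mu_t(g')\le C(v^{2a}t)^{-1/2}$ by 3.1(c). By 3.1(b), a product of $2k$ such elements has $\mu_t\le C(v^{2a}t)^{-k}$. The same bound holds for $v^{-2ak}g'$, since $\|g'\|_\infty=O(1)$ and only $t\le1$ has to be considered. By 3.1(b) it holds for $g$. As $\|g\|_\infty=O(1)$, (a) follows.

**3.4.** Let $g\in\mathcal O^a$ and let $\sigma$ be its image in $J_a$. We show:

(a) $\mu_{tv^{-2a}}(g)\to\mu_t(\sigma)$ at each point $t>0$ where $t\mapsto\mu_t(\sigma)$ is continuous.

By P1 and 2.4(c), $\tau(\beta_z)$ is $n_zv^{-2\mathbf a(z)}$ plus terms of lower degree. Hence $v^{2a}\tau(g')\to\tau_J(\sigma')$ for any $g'\in\mathcal O^a$ with image $\sigma'\in J_a$.

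Let $\nu_v$ be $v^{2a}$ times the spectral measure of $|g|$ with respect to $\tau$. The supports of the $\nu_v$ are uniformly bounded. Taking $g'=(g^*g)^k$ and using 3.2(a), we see that $\int s^{2k}d\nu_v\to\int s^{2k}d\nu_\sigma$ for all $k\ge1$. Therefore $s^2d\nu_v$ converges weakly to $s^2d\nu_\sigma$. So $\nu_v((s,\infty))\to\nu_\sigma((s,\infty))$ for each $s>0$ which is not an atom of $\nu_\sigma$.

Let $t$ be as in (a). If $s>\mu_t(\sigma)$ then $\nu_\sigma((s,\infty))<t$. If $0<s<\mu_t(\sigma)$ then $\nu_\sigma((s,\infty))>t$. When $s$ is not an atom, the same inequalities hold for $\nu_v$ with $v$ large. This proves (a).

**3.5.** Let $0\ne h\in\mathcal H$. Consider the matrix of left multiplication by $h$ on $\mathcal H^a/\mathcal H^{a+1}$ in the basis $(c_z)_{\mathbf a(z)=a}$. Let $d_a\in\mathbf Z\cup\{-\infty\}$ be the largest degree of an entry. When $d_a>-\infty$, let $\sigma_a$ be the matrix of coefficients of $v^{d_a}$, regarded as an endomorphism of $J_a$.

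We say that $a$ is a *step* of $h$ if $d_a>-\infty$ and $d_a>d_{a'}$ for all $a'<a$.

Expanding $h$ in the basis $(\beta_z)$, we can write
$$h=\sum_{a\in A}v^{\lambda_a}g_a ,$$
where $g_a$ is a $\mathbf Z[v^{-1}]$-combination of the $\beta_z$ with $\mathbf a(z)=a$, whose image in $J_a$ is nonzero. We set $\lambda_a=-\infty$ for $a\notin A$. We show:

(a) $a$ is a step of $h$ if and only if $a\in A$ and $\lambda_a>\lambda_{a'}$ for all $a'<a$. In that case $d_a=\lambda_a$, and $\sigma_a$ is left multiplication by the image of $g_a$ in $J_a$.

The element $g_{a'}$ acts on $\mathcal H^a/\mathcal H^{a+1}$ as $0$ if $a'>a$, and with entries of degree $\le0$ if $a'\le a$. Hence $d_a\le\max_{a'\le a}\lambda_{a'}$. If $a\in A$ and $\lambda_a>\lambda_{a'}$ for all $a'<a$, then the coefficient of $v^{\lambda_a}$ in the matrix of $h$ is left multiplication by the image of $g_a$. This is nonzero by 1.3(b), so $d_a=\lambda_a$. It follows that $\max_{a'\le a}d_{a'}=\max_{a'\le a}\lambda_{a'}$ for all $a$. This proves (a).

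For a step $a$ we can thus regard $\sigma_a$ as a nonzero element of $J_a$.

**Theorem 3.6.** *Let $0\ne h\in\mathcal H$.*

(a) *If $a$ is a step of $h$, then $v^{-d_a}\mu_{tv^{-2a}}(h)\to\mu_t(\sigma_a)$ at each point $t>0$ where the right hand side is continuous.*

(b) *Let $0<p<\infty$ and $m=\max_a(pd_a-2a)$. Let $A_p$ be the set of $a$ at which this maximum is attained. Then $A_p$ consists of steps of $h$, and*
$$\lim_{v\to\infty}v^{-m}\|h\|_p^p=\sum_{a\in A_p}|\sigma_a|_p^p .$$

By 3.1(b) and 3.3(a), for any $k\ge1$ there is a constant $C$ such that

(c) $\mu_t(h)\le C\sum_{a\in A}v^{\lambda_a}(1+v^{2a}t)^{-k}$.

Let $a$ be a step and let $h'=h-v^{\lambda_a}g_a$. We apply (c) to $h'$, with $t=\eta v^{-2a}$ for a fixed $\eta>0$. The terms with $a'<a$ are $o(v^{\lambda_a})$ since $\lambda_{a'}<\lambda_a$. The terms with $a'>a$ are $o(v^{\lambda_a})$ if $k$ is large. Thus $v^{-\lambda_a}\mu_{\eta v^{-2a}}(h')\to0$. For $\eta<t$, 3.1(b) now gives
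$$\mu_{(t+\eta)v^{-2a}}(g_a)-o(1)\le v^{-\lambda_a}\mu_{tv^{-2a}}(h)\le\mu_{(t-\eta)v^{-2a}}(g_a)+o(1).$$
We use 3.4(a), and then let $\eta\to0$ in such a way that $t\pm\eta$ are points of continuity. This proves (a).

We prove (b). Any $a$ maximizing $pd_a-2a$ is a step. By 3.5(a), so is any $a$ maximizing $p\lambda_a-2a$. Hence these two functions have the same maximum $m$, attained on the same set $A_p$. Taking $kp\ge2$ in (c), we get
$$v^{-m}\mu_t(h)^p\le C\sum_{a\in A}v^{p\lambda_a-2a-m}\,\frac{v^{2a}}{(1+v^{2a}t)^2}.$$
Each fraction has integral $1$ over $(0,\infty)$. Hence the terms with $a\notin A_p$ contribute $o(1)$ to the integral.

Let $0<\eta<1$ and $I_a=[\eta v^{-2a},\eta^{-1}v^{-2a}]$. These intervals are disjoint when $v$ is large. The integral of the fraction with index $a$ outside $I_a$ is at most $2\eta$. So the integral of $v^{-m}\mu_t(h)^p$ outside $\bigcup_{a\in A_p}I_a$ is at most $C'\eta+o(1)$, with $C'$ independent of $\eta$.

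For $a\in A_p$, the integral over $I_a$ tends to $\int_\eta^{1/\eta}\mu_t(\sigma_a)^pdt$, by (a) and dominated convergence. We let $\eta\to0$ and use 3.1(c). The theorem is proved.

**3.7.** Let $z\in W$ and $a=\mathbf a(z)$. Let $h$ be $T_z$ or $c_z$. The matrix of $h$ on $\mathcal H^{a'}/\mathcal H^{a'+1}$ has degree at most $a'$, and its coefficient of $v^{a'}$ is left multiplication by $t_z$ on $J_{a'}$. Hence $d_a=a$, $\sigma_a=t_z$, and $d_{a'}\le a'-1$ for $a'\ne a$. If $h=c_z$ we also have $d_{a'}=-\infty$ for $a'<a$. From 3.6(b) we obtain:

(a) $\|c_z\|_p^p\sim|t_z|_p^p\,v^{(p-2)\mathbf a(z)}$ if $0<p\le2$;

(b) $\|T_z\|_p^p\sim|t_z|_p^p\,v^{(p-2)\mathbf a(z)}$ if $N|p-2|<p$.

In particular, the trace norm of $c_z$ is of exact order $v^{-\mathbf a(z)}$ for every $z$. The trace of $c_z$ has this order only when $z\in\mathcal D$.

Let $\rho_z=T_z^*T_z$. This is a positive operator with $\tau(\rho_z)=1$. We show:

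(c) $\tau(\rho_z\log\rho_z)=\mathbf a(z)\log v^2+\int s^2\log s^2\,d\nu_{t_z}(s)+o(1)$.

The functions $\Phi_v(p)=v^{2a}\tau(|v^{-a}T_z|^p)$ are convex in $p$. By (b), near $p=2$ they converge to the differentiable function $\int s^pd\nu_{t_z}$. Hence their derivatives at $p=2$ converge to $\int s^2\log s\,d\nu_{t_z}$. Since $\Phi_v'(2)=\frac12\tau(\rho_z\log\rho_z)-a\log v$, this proves (c).

For $x,y\in W$ we have

(d) $\lim\|T_xT_y^*\|_1=|t_xt_{y^{-1}}|_1$.

Indeed, the matrix of $T_xT_y^*$ on $\mathcal H^{a'}/\mathcal H^{a'+1}$ has degree at most $2a'$, and its coefficient of $v^{2a'}$ is left multiplication by $t_xt_{y^{-1}}$. So (d) follows from 3.6(b) with $p=1$.

By 1.3(b), $t_xt_{y^{-1}}=0$ unless $x$ and $y$ lie in the same left cell, and $t_xt_d\ne0$ for the element $d\in\mathcal D$ in the left cell of $x$. Hence:

(e) The left cells are the classes of the equivalence relation generated by the relation $\lim\|T_xT_y^*\|_1>0$.

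## 4. Complements

**4.1.** *In this section $L$ is arbitrary and P1–P15 are not assumed.* Let $\mathcal R^a$ be the set of all $h\in\mathcal H$ such that
$$\mu_{v^{\eta-2a}}(h)=O(v^{-M})\qquad\text{for all }\eta>0\text{ and all }M .$$
This says that, up to a negligible error, $h$ has von Neumann rank at most about $v^{-2a}$. By 3.1(a),(b), $\mathcal R^a$ is a $*$-stable two-sided ideal of $\mathcal H$. If P1–P15 hold, then $c_z\in\mathcal R^{\mathbf a(z)}$ for all $z$, by 3.3(a).

**Theorem 4.2.** *Assume that $c_z\in\mathcal R^{\mathbf a(z)}$ for all $z\in W$. Then P1 and P4 hold, and $\mathcal H^a=\mathcal R^a$ for all $a$.*

Let $t=v^{1-2\mathbf a(z)}$. By 3.1(d),
$$|\tau(c_z)|\le t^{1/2}\|c_z\|_2+\mu_t(c_z)=O(v^{1/2-\mathbf a(z)}).$$
Since $\tau(c_z)\in\mathcal A$, this proves P1.

P4 will follow from the equalities $\mathcal H^a=\mathcal R^a$. Below, operators and projections are families depending on $v$. We prove the following two statements by descending induction on $a$.

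(a) If $\mathbf a(x)<a$ and $f$ is a projection with $\tau(f)\le v^{1-2a}$ for large $v$, then $\|c_xf\|_2=O(v^{-1/3})$.

(b) $\mathcal H^a=\mathcal R^a$.

We first note that (a) implies (b). By assumption, $\mathcal H^a\subset\mathcal R^a$. If the inclusion is strict, there is $h\in\mathcal R^a$ of degree $0$ which is a combination of the $c_x$ with $\mathbf a(x)<a$. Take $f$ as in 3.1(d), for $h$ and $t=v^{1-2a}$. Then $\|h(1-f)\|_\infty\to0$, and $\|hf\|_2\to0$ by (a). So $\|h\|_2\to0$, which contradicts $\deg h=0$.

For $a>N$, (a) holds since $\|c_x\|_\infty=O(v^N)$. Now let $a\le N$ and assume that (a) and (b) hold for $a+1$. In particular, $\mathcal H^{a+1}$ is a two-sided ideal. Let $X=\{x\in W;\ \mathbf a(x)\le a\}$.

We call an operator *thin* if its support projection has trace $O(v^{-2a-3/2})$. The thin operators are stable under sums, adjoints, and multiplication on either side by arbitrary operators. By the induction hypothesis and 3.1(d) we have:

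(c) $\|c_xf\|_2=O(v^{-1/3})$ for any $x\in X$ and any thin projection $f$;

(d) any element of $\mathcal H^{a+1}$ is the sum of a thin operator and an operator whose norm is $O(v^{-M})$ for all $M$.

Let $x\in X$. We show:

(e) Assume that $\deg h_{x,y,u}\le k$ and $\deg h_{x^{-1},y,u}\le k$ for all $y,u\in X$. Then there is a thin projection $f$ such that $\|c_x(1-f)\|_\infty=O(v^{k+1/6})$.

We have $(c_x^*c_x)^n=r+i$ with $\deg r\le2nk$ and $i\in\mathcal H^{a+1}$. For $t=v^{-2a-3/2}$, this gives
$$\mu_t(c_x)^{2n}\le\|r\|_\infty+\mu_t(i)=O(v^{2nk+N}).$$
We take $n>3N$ and use 3.1(d). This proves (e).

For $x\in X$, we call an operator $c'_x$ a *truncation* of $c_x$ if
$$c_x-c'_x\text{ is thin},\qquad\|c'_x\|_\infty=O(v^{a+1/6}),\qquad\|c_x-c'_x\|_2=O(v^{-1/3}).$$
Truncations exist, by (c) and by (e) with $k=a$. The adjoint of a truncation of $c_x$ is a truncation of $c_{x^{-1}}$. We show that for $x,y,u\in X$ and any truncations,

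(f) $[v^a]h_{x,y,u}=\lim v^{-a}\tau(c_u'^*c'_xc'_y)$.

Let $r=\sum_{w\in X}v^{-a}h_{x,y,w}c_w$, so that $\deg r\le0$. By (d), $v^{-a}c'_xc'_y-r$ is the sum of a thin operator and an operator of norm $o(1)$. Hence there is a thin projection $f$ such that
$$\|(v^{-a}c'_xc'_y-r)(1-f)\|_\infty\to0 .$$
By (c) we have $\|rf\|_2\to0$, and
$$\|v^{-a}c'_xc'_yf\|_2\le v^{-a}\|c'_x\|_\infty\|c'_yf\|_2=O(v^{-1/6}).$$
Thus $\|v^{-a}c'_xc'_y-r\|_2\to0$. So the limit in (f) equals $\lim\tau(c_u^*r)=[v^a]h_{x,y,u}$. This proves (f).

The complex conjugate of $\tau(c_u'^*c'_xc'_y)$ is $\tau(c_x'^*c'_uc_y'^*)$. Hence (f) gives
$$[v^a]h_{x,y,u}=[v^a]h_{u,y^{-1},x}.$$
Now let $\mathbf a(x)<a$. The right hand side is then $0$, and the same applies to $x^{-1}$. So (e) holds with $k=a-1$, for some thin projection $f'$. If $f$ is as in (a), then by (c),
$$\|c_xf\|_2\le\|c_x(1-f')\|_\infty\,\tau(f)^{1/2}+\|c_xf'\|_2=O(v^{a-5/6}v^{1/2-a})+O(v^{-1/3})=O(v^{-1/3}).$$
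This completes the induction. The theorem is proved.

**4.3.** The hypothesis of 4.2 has an algebraic sufficient condition. For a finite standard parabolic subgroup $W_I$, let $\mathcal H_I\subset\mathcal H$ be its Hecke algebra. Let $\mathcal I^a$ be the two-sided ideal of $\mathbf R(v)\otimes\mathcal H$ generated by the central idempotents $e$ of the various algebras $\mathbf R(v)\otimes\mathcal H_I$ such that $\tau(e)=O(v^{-2a})$.

For large real $v$ these idempotents are projections in $\mathcal M_v$. So the support projection of any element of $\mathcal I^a$ has trace $O(v^{-2a})$, and $\mathcal H\cap\mathcal I^a\subset\mathcal R^a$. By 4.2, P1 and P4 hold for $(W,L)$ as soon as $c_z\in\mathcal I^{\mathbf a(z)}$ for all $z$. We do not know whether this condition is always satisfied.
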